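\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\P{{\mathbb P}}
\def\C{{\mathfrak C}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\maxdeg}{maxdeg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\soc}{soc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The Regularity of the Conductor, by Transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Eisenbud--Ulrich formula for the
regularity and highest syzygies of the conductor of a projectively
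Gorenstein scheme. One exact sequence of Tor and the transposition of
matrices take the place of canonical modules and local duality.
\end{abstract}

\section{Introduction}

The theorem reproved in this note has its origin in a result of
Kloosterman \cite[Proposition 3.6]{Kloosterman}, first obtained with the
help of Hodge theory:

\begin{theorem}\label{Kloosterman}
Let $X$ be a reduced complex plane curve of degree $d$ with $e$ irreducible
components, each singular point of which is a node or an ordinary cusp.
The ideal of the set of nodes has regularity at most $d-1$, and it has
exactly $e-1$ minimal syzygies of degree $d$.
\end{theorem}

Eisenbud and Ulrich \cite{EU} traced this to a formula for the regularity of
the conductor of any finite birational extension $A\subset B$ of a
homogeneous Gorenstein ring by a graded Cohen-Macaulay ring
(Theorem~\ref{main} below). Their proof, the only one of the whole theorem
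that we know of, runs through duality theory. They identify the conductor
with $\Hom_A(B,A)$, and use the vanishing of $\Ext^1_A(B,A)$ to identify $A$
modulo the conductor with $\Ext^1_A(B/A,A)$. They then move this module to
the ambient polynomial ring by means of the canonical module and local
duality, dualize a free resolution of $B/A$, and convert the $a$-invariant
into the regularity.

We show that all of these steps can be omitted. Two observations suffice:
\begin{itemize}
\item The last Betti number of $B/A$ is at most that of $A$, which is $1$.
Thus, modulo a system of parameters, $B/A$ has a one-dimensional socle.
\item Over the ring generated by the parameters, $B/A$ is free, so
polynomials act on it by matrices. Transposing the matrices does not change
the annihilator, which is the conductor, and it turns the one-dimensional
socle into a single generator.
\end{itemize}
So the transposed module \emph{is} the ring modulo the conductor, and
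the theorem can be read off from it. No Ext module occurs, and the only
duals taken are those of free modules and of vector spaces.

The proof is in Section~\ref{regularity}. In Section~\ref{other} we record
where its ingredients come from.

\section{Notation and Conventions}\label{notation}

Let $K$ be any field, let $S=K[x_0,\dots,x_r]$, and let $\m=(x_0,\dots,x_r)$.
Modules are graded and finitely generated, and Tor is taken over $S$. We write
$\indeg N$ and $\maxdeg N$ for the lowest and highest degrees in which $N$ is
nonzero, $\soc N$ for $0:_N\m$, and $N^\vee$ for the graded $K$-dual of a
module of finite length. The regularity of $N$ is
$\reg N=\max_i(\maxdeg\Tor_i(N,K)-i)$. For a subscheme $X\subset\P^r_K$ with
homogeneous coordinate ring $A=S/I_X$ we set $\reg X=\reg I_X=\reg A+1$.

We use three textbook facts about a module $N\ne0$; see
\cite[Chapters 1--3]{BH}.
\begin{itemize}
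\item[(a)] The projective dimension of $N$ is at least $\codim N$, with
equality if and only if $N$ is Cohen-Macaulay.
\item[(b)] $N$ has a system of parameters $y=y_1,\dots,y_n$ consisting of
forms, and is finite over the polynomial ring $K[y]$. It is Cohen-Macaulay
if and only if $y$ is a regular sequence on $N$, if and only if $N$ is free
over $K[y]$.
\item[(c)] If $A=S/I$ is Gorenstein of codimension $c$, then $A$ is
Cohen-Macaulay and $\dim_K\Tor_c(A,K)=1$.
\end{itemize}

Suppose that $A$ is reduced, with normalization $\overline A$, and that $B$
is a graded ring between the two. The \emph{conductor} is the ideal
$\C'_{B/A}=\ann_S(B/A)$ of $S$. The ring $B$ is finite over $A$, so a common
denominator of its generators is a non zerodivisor of $A$ that kills $B/A$.
If $A$ is equidimensional, then so is $B$, of the same dimension. In that
case, if $B$ is a Cohen-Macaulay ring, it is a Cohen-Macaulay $S$-module of
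the same codimension as $A$.

\section{Regularity}\label{regularity}

A proper homogeneous ideal $I\subset S$ is \emph{perfect} when $S/I$ is
Cohen-Macaulay.

\begin{theorem}[{Eisenbud--Ulrich \cite[Theorem 3.1]{EU}}]\label{main}
Let $A$ be the homogeneous coordinate ring of a reduced scheme
$X\subset\P^r_K$ of codimension $c$, and let $A\subsetneq B\subset\overline A$
be a graded extension of rings. Assume that $A$ is Gorenstein and $B$ is
Cohen-Macaulay, and put $\C'=\C'_{B/A}$ and $m=\indeg(B/A)$. Then:
\begin{itemize}
\item[$(1)$] $\C'$ is perfect of codimension $c+1$.
\item[$(2)$] $\reg\C'=\reg X-1-m$.
\item[$(3)$] $\Tor_c(\C',K)_{\reg\C'+c}$ is the $K$-dual of $(B/A)_m$, and the
$c$-th syzygy module of $\C'$ has exactly $\dim_K(B/A)_m$ minimal generators
of highest degree.
\item[$(4)$] If $X$ is geometrically reduced and geometrically irreducible,
then $\reg\C'<\reg X-1$.
\end{itemize}
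\end{theorem}

To read regularity and last syzygies we use the familiar reduction to finite
length. When $K$ is infinite the parameters can be chosen linear, and then
the number $\sigma$ below is $0$.

\begin{proposition}\label{reduction}
Let $N$ be a Cohen-Macaulay module of codimension $p$ with system of
parameters $y=y_1,\dots,y_n$, and set $\sigma=\sum(\deg y_i-1)$. Then
$$
\Tor_p(N,K)\cong\soc(N/yN)(\sigma-p)
\qquad\text{and}\qquad
\reg N=\maxdeg(N/yN)-\sigma .
$$
In particular, the highest component of $\Tor_p(N,K)$ has degree $\reg N+p$
and is isomorphic to the highest component of $N/yN$.
\end{proposition}

The simplest case already shows what to expect.

\begin{example}
Let $X$ consist of $d\ge2$ rational points of $\P^1_K$, and take
$B=\overline A$, a product of $d$ polynomial rings in one variable. The
Hilbert function of $B/A$ is $d-1,\,d-2,\dots,1$. The conductor is
$\m^{d-1}$, so that of $S/\C'$ is $1,2,\dots,d-1$. We shall see that such a
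reversal always takes place modulo a system of parameters.
\end{example}

For plane curves the theorem gives the following extension of
Theorem~\ref{Kloosterman}.

\begin{corollary}[{\cite[Corollary 1.2]{EU}}]\label{curves}
Let $K$ be algebraically closed, and let $\Gamma\ne\emptyset$ be a set of
singular points of a reduced curve $X\subset\P^2_K$ of degree $d$ with $e$
irreducible components. Then $\reg I_\Gamma\le d-1$. If distinct components
meet only in ordinary nodes, all belonging to $\Gamma$, then $I_\Gamma$ has
exactly $e-1$ minimal syzygies of degree $d$.
\end{corollary}

Here are the proofs.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $M=B/A$, $T=S/\C'$ and $s=\reg A$.

\smallskip
\emph{The socle.} Since $A$ and $B$ have projective dimension $c$, the
sequence $0\to A\to B\to M\to0$ gives $\Tor_i(M,K)=0$ for $i>c+1$ and an
inclusion
$$
\Tor_{c+1}(M,K)\subset\Tor_c(A,K)\cong K(-s-c),
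$$
where the isomorphism comes from (c) and Proposition~\ref{reduction}. A non
zerodivisor of $A$ kills $M$, so $\codim M\ge c+1$. By (a), $M$ is
Cohen-Macaulay of codimension $c+1$, and the inclusion is an equality.
Choose a system of parameters $y$ for $M$ and set $V=M/yM$. By
Proposition~\ref{reduction}, the socle of $V$ is one-dimensional and lies in
degree $t=s-1+\sigma$.

\smallskip
\emph{The transpose.} By (b), $M$ is free over $R=K[y]$. Consider the free
$R$-module $M^*=\Hom_R(M,R)$, on which each element of $S$ acts by the
transpose of its matrix on $M$. Then $\ann_SM^*=\ann_SM=\C'$ and
$M^*/yM^*=V^\vee$. The socle of $V$ is the common kernel of $x_0,\dots,x_r$,
so its dual is $V^\vee$ modulo the images of their transposes:
$$
M^*/\m M^*=V^\vee/\m V^\vee=(\soc V)^\vee\cong K(t).
$$
By Nakayama's Lemma, $M^*$ is generated over $S$ by one element, of degree
$-t$. Hence
$$
T\cong M^*(-t)\qquad\text{and}\qquad T/yT\cong V^\vee(-t).
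$$

\emph{The conclusions.} Thus $T$ is free over $R$, which proves (1). The
lowest component of $V$ is $M_m$, so the highest component of $T/yT$ is
$(M_m)^\vee$, in degree $t-m$. By Proposition~\ref{reduction},
$\reg T=s-1-m$, and the highest component of $\Tor_{c+1}(T,K)$ is
$(M_m)^\vee$, in degree $\reg T+c+1$. These are (2) and (3), because
$\Tor_i(\C',K)=\Tor_{i+1}(T,K)$ and $\reg\C'=\reg T+1$.

In the situation of (4), $A\otimes_K\overline K$ is a domain, and so is
$B\otimes_K\overline K$, which lies in a localization of it. A graded domain
finite over $A\otimes_K\overline K$ is zero in negative degrees and is
$\overline K$ in degree $0$. Therefore $m>0$, and (2) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
If $n=0$, then $p=r+1$. The Koszul complex on the variables shows that
$\Tor_i(N,K)$ is a subquotient of a direct sum of copies of $N(-i)$ and that
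$\Tor_{r+1}(N,K)=(\soc N)(-r-1)$, which gives both formulas. If $n>0$, let
$k=\deg y_1$. The form $y_1$ is a non zerodivisor on $N$ and kills
$\Tor_i(N,K)$, so there are exact sequences
$$
0\to\Tor_i(N,K)\to\Tor_i(N/y_1N,K)\to\Tor_{i-1}(N,K)(-k)\to0 .
$$
Hence $\reg N/y_1N=\reg N+k-1$ and
$\Tor_{p+1}(N/y_1N,K)\cong\Tor_p(N,K)(-k)$, and the formulas follow by
induction on $n$. The last assertion holds because the highest component of
$N/yN$ lies in the socle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{curves}]
As in \cite{EU}, we place $I_\Gamma$ between two conductors. Let $y$ be a
linear form vanishing at no singular point of $X$. For $B$ as in
Theorem~\ref{main} we have $m\ge0$, since $B$ is reduced. The theorem and
Proposition~\ref{reduction} then show that $S/(\C'_{B/A},y)$ is zero above
degree $d-2$ and has dimension $\dim_K(B/A)_0$ in degree $d-2$.

First take $B=\overline A$, which is normal of dimension $2$ and hence
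Cohen-Macaulay. Here $B_0=K^e$ and $\C'_{B/A}\subset I_\Gamma$. By
Proposition~\ref{reduction}, $\reg I_\Gamma\le d-1$, and the number of minimal
syzygies of degree $d$ is $\dim_K(S/(I_\Gamma,y))_{d-2}\le e-1$.

For the opposite inequality assume $e>1$, and let $B$ be the product of the
coordinate rings of the components. Again $B$ is Cohen-Macaulay and
$B_0=K^e$. The sheaf of $B/A$ has length $1$ at each node where two
components meet and is zero elsewhere. Being perfect, $\C'_{B/A}$ is the
ideal of these nodes. It therefore contains $I_\Gamma$, and so
$\dim_K(S/(I_\Gamma,y))_{d-2}\ge e-1$.
\end{proof}

\section{Other results on the conductor}\label{other}

The statements proved here are not new; the contribution of this note is the
route to Theorem~\ref{main}. The following is the closest earlier work. None
of it, apart from facts (a)--(c), is invoked in the proof.
\begin{itemize}
\item The idea of recovering $S/\C'$ as a dual of $B/A$ comes from
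\cite{EU}. Up to a shift, $M^*$ is the module $\Ext_S^{c+1}(B/A,S)$ used
there, although we never need to know this. That paper also observes that
$B/A$ is Cohen-Macaulay, and uses freeness over a Noether normalization to
bound $\reg B$. Its argument shows in addition that the entire resolutions of
$S/\C'$ and $B/A$ are dual, which Theorem~\ref{main} does not assert.

\item That dualizing exchanges socle and generators goes back to Macaulay,
and dualizing into a Noether normalization is a standard construction. See
\cite[Section 3.3]{BH} and \cite[Chapter 21]{Eisenbud}, where both are part of
the theory of canonical modules.

\item For hypersurfaces, the perfection of the conductor can be read from a
square presentation matrix of $B$ and its transpose; see Mond and Pellikaan
\cite{MP} and Kleiman and Ulrich \cite{KU}. Perfection can also be deduced
from the linkage theorem of Peskine and Szpiro \cite{PS}, as in Sridhar
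\cite[Proposition 2.11]{Sridhar}. Reid \cite[Section 2]{Reid} treats the
conductor by means of dualizing sheaves.
\end{itemize}

\end{document}
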